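\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}

\title[Rigidity under a diameter bound]{Rigidity of the sharp isoperimetric and spectral inequalities under a diameter bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all equality cases of E.~Milman's isoperimetric inequality on essentially non-branching $CD(K,N)$ spaces, for every diameter bound below the Bonnet--Myers bound. The extremal spaces are weighted segments and circles. We obtain the corresponding classification for the sharp spectral gap of the $p$-Laplacian, for all $K$ and all $1<p<\infty$. Neither result requires the space to be infinitesimally Hilbertian. For $RCD$ spaces, an almost rigidity theorem follows.
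\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The purpose of this paper is to characterize equality in the sharp isoperimetric inequality under bounds on curvature, dimension and diameter. Throughout, we fix $K\in\R$, $N\in(1,\infty)$ and $D\in(0,\infty)$ such that
\begin{equation}\label{range}
\kappa D^2<\pi^2,\qquad\text{where }\ \kappa=\frac{K}{N-1}.
\end{equation}
This is no restriction if $K\le0$. If $K>0$, it says that $D$ is smaller than the Bonnet--Myers bound.

Let $v\in(0,1)$. A \emph{$v$-model} is a triple $(J,[\alpha,\beta],x)$ with $\alpha<x<\beta\le\alpha+D$, where $J=j^{N-1}$ for a solution of $j''+\kappa j=0$ that is positive on $(\alpha,\beta)$, and
\[
\int_\alpha^xJ\,dt=v,\qquad \int_x^\beta J\,dt=1-v .
\]
Its \emph{value} is $J(x)$. The infimum of the values of all $v$-models is Milman's model profile $\I_{K,N,D}(v)$. A $v$-model that attains it is called \emph{extremal}. Our main result is the second assertion of the following theorem.

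\begin{theorem}\label{main}
Let $(X,\de,\m)$ be an essentially non-branching $CD(K,N)$ space with $\m(X)=1$ and $\diam X\le D$. Let $E\subset X$ be a Borel set with $\m(E)=v\in(0,1)$. Then $\Per(E)\ge\I_{K,N,D}(v)$. Equality holds if and only if the following three conditions are satisfied.
\begin{itemize}
\item[(1)] $X$ is a segment of length $D$, or $K\le0$ and $X$ is a circle of length $2D$.
\item[(2)] There are $o,o'\in X$ with $\de(o,o')=D$ such that $\m$ is a convex combination of measures $\gamma_\#(J_\gamma\,dt)$. Here $\gamma$ runs over the one or two unit speed geodesics from $o$ to $o'$, and each $(J_\gamma,[0,D],x_\gamma)$ is an extremal $v$-model.
\item[(3)] Up to a null set, $E=\bigcup_\gamma\gamma([0,x_\gamma])$.
\end{itemize}
\end{theorem}

The same geometric argument applies to the first nonzero eigenvalue $\lambda_{1,p}(X)$ of the $p$-Laplacian. Let $c_\kappa$ solve $j''+\kappa j=0$ with $c_\kappa(0)=1$ and $c_\kappa'(0)=0$. We set
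\begin{equation}\label{lambdastar}
\lambda_p(K,N,D)=\min\left\{\frac{\int_0^{D/2}|f'|^pc_\kappa^{N-1}dt}{\int_0^{D/2}|f|^pc_\kappa^{N-1}dt}\ :\ 0\neq f\in W^{1,p}(0,\tfrac D2),\ f(0)=0\right\}.
\end{equation}
We write $M_{K,N,D}$ for the segment $[-D/2,D/2]$ with the probability measure proportional to $c_\kappa^{N-1}dt$. Its \emph{double} is the circle obtained by gluing two copies, each of mass $1/2$, at their endpoints.

\begin{theorem}\label{spectral}
Let $X$ be as in Theorem \ref{main} and not a point, and let $1<p<\infty$. Then $\lambda_{1,p}(X)\ge\lambda_p(K,N,D)$. Equality holds if and only if
\begin{itemize}
\item[(1)] $X$ is isomorphic to $M_{K,N,D}$, or
\item[(2)] $K\le0$ and $X$ is isomorphic to the double of $M_{K,N,D}$.
\end{itemize}
\end{theorem}

For $K=0$ one has $\lambda_p(0,N,D)=(p-1)(\pi_p/D)^p$, where $\pi_p=2\pi/(p\sin(\pi/p))$.

\begin{corollary}\label{flat}
Let $X$ be as in Theorem \ref{spectral} with $K=0$. The following are equivalent.
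\begin{itemize}
\item[(1)] Some set of measure $1/2$ has perimeter $1/D$.
\item[(2)] $\lambda_{1,p}(X)=(p-1)(\pi_p/D)^p$ for one, and then for every, $p\in(1,\infty)$.
\item[(3)] $X$ is a segment of length $D$ or a circle of length $2D$, with the uniform measure.
\end{itemize}
\end{corollary}

In the Riemannian class the conclusion of Theorem \ref{main} is stable.

\begin{theorem}\label{stable}
For all $v\in(0,1)$ and $\varepsilon>0$ there is $\delta=\delta(K,N,D,v,\varepsilon)>0$ with the following property. Let $X$ be an $RCD(K,N)$ space with $\m(X)=1$ and $\diam X\le D$ that contains a set of measure $v$ and perimeter at most $\I_{K,N,D}(v)+\delta$. Then $X$ is within measured Gromov--Hausdorff distance $\varepsilon$ of one of the segments or circles of Theorem \ref{main}.
\end{theorem}

The inequalities themselves are known. The isoperimetric inequality is due to Milman \cite{Mi} for weighted manifolds. Cavalletti and Mondino \cite{CM1,CM3} proved it for essentially non-branching spaces by extending Klartag's localization \cite{Kl}. They also described equality for $RCD$ spaces in the case $\kappa D^2=\pi^2$, where it forces a spherical suspension. Cavalletti and Manini \cite{CMa} described equality for noncompact spaces with Euclidean volume growth. To our knowledge, the equality case in the range \eqref{range} was open even for $RCD$ spaces.

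The spectral inequality goes back to Zhong and Yang \cite{ZY}, Kr\"oger \cite{Kr} and Bakry and Qian \cite{BQ}. For $p\ne2$ see \cite{Va,NV}, and for metric measure spaces see \cite{CM2}. The prototype of Theorem \ref{spectral} is the following result from \cite{HW}.

\begin{theorem}[Hang--Wang, 2007]
A compact Riemannian manifold with nonnegative Ricci curvature, convex or empty boundary, diameter $D$ and first nonzero Neumann eigenvalue $\pi^2/D^2$ is a segment or a circle.
\end{theorem}

Valtorta \cite{Va} extended it to the $p$-Laplacian on manifolds. Ketterer, Kitabeppu and Lakzian \cite{KKL} extended it, for $p=2$, to $RCD(0,N)$ spaces, and this is the closest earlier result. These proofs use Bochner's formula, and the Riemannian structure is essential to them. We use the diameter bound directly instead. It forces the transport rays of an extremal to end in finitely many points. At one of these points the measure of small balls is at least linear in the radius, and this makes the space one-dimensional.

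Section \ref{prelim} collects the results that we quote. Section \ref{onedim} contains the geometric argument just described. In Section \ref{interval} we treat the isoperimetric problem on an interval, and in Section \ref{proofmain} we prove Theorem \ref{main}. Theorem \ref{spectral} and Corollary \ref{flat} are proved in Section \ref{eigen}, and Theorem \ref{stable} in Section \ref{almost}. Section \ref{final} shows that the hypotheses are needed.

\section{Preliminaries}\label{prelim}

\subsection{Curvature-dimension condition}
A metric measure space $(X,\de,\m)$ is a complete separable metric space with a Borel probability measure of full support. Geodesics are always minimizing. We use the condition $CD(K,N)$ of Lott--Villani \cite{LV} and Sturm \cite{St}, in the form of \cite[Definition 1.3]{St}. A bounded $CD(K,N)$ space is compact, geodesic and doubling.

The space is \emph{essentially non-branching} if every $L^2$-optimal dynamical plan between absolutely continuous measures is concentrated on a set of non-branching geodesics. An $RCD(K,N)$ space is a $CD(K,N)$ space with quadratic Cheeger energy. Such spaces are essentially non-branching \cite{RS}.

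From now on $X$ is an essentially non-branching $CD(K,N)$ space with $0<\diam X\le D$. For $x\in X$, a compact set $A\subset X$ and $t\in[0,1]$, consider the compact set
\[
Z_t(x,A)=\{z:\ \de(x,z)=t\,\de(x,y)\text{ and }\de(z,y)=(1-t)\de(x,y)\text{ for some }y\in A\}.
\]
The Brunn--Minkowski inequality \cite[Proposition 2.1]{St}, applied to $A$ and to balls shrinking to $x$, gives a constant $c_0=c_0(K,N,D)>0$ such that
\begin{equation}\label{mcp}
\m(Z_t(x,A))\ge c_0\,\m(A)\qquad\text{for }t\in[\tfrac12,1].
\end{equation}

\subsection{Perimeter and $p$-energy}
Let $\lip u$ denote the local Lipschitz constant. For $1\le p<\infty$ and $u\in L^p(\m)$ put
\[
\E_p(u)=\inf\Big\{\liminf_{k\to\infty}\int(\lip u_k)^p\,d\m:\ u_k\text{ Lipschitz},\ u_k\to u\text{ in }L^p(\m)\Big\}.
\]
The perimeter is $\Per(E)=\E_1(1_E)$. For $p>1$ we define
\begin{equation}\label{rayleigh}
\lambda_{1,p}(X)=\inf_{u\text{ nonconstant}}\ \frac{\E_p(u)}{\min_{c\in\R}\int|u-c|^p\,d\m}.
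\end{equation}
The space $X$ supports a weak local $(1,1)$-Poincar\'e inequality \cite{Ra}. Hence the sets $\{\|u\|_{L^p}+\E_p(u)\le C\}$ are compact in $L^p(\m)$ \cite[Theorem 8.1]{HK}, and the infimum in \eqref{rayleigh} is attained. We always normalize a minimizer so that the optimal constant is $c=0$. Equivalently, $\int|u|^{p-2}u\,d\m=0$.

\subsection{Densities on an interval}
\begin{definition}
A \emph{$CD(K,N)$ density} on $[0,L]$ is a continuous probability density $h$, positive on $(0,L)$, such that $j=h^{1/(N-1)}$ satisfies $j''+\kappa j\le0$ on $(0,L)$ in the sense of distributions.
\end{definition}

A segment satisfies $CD(K,N)$ exactly when its measure has such a density \cite[Appendix A]{CMi}. The condition passes to convex subsets \cite[Proposition 1.4]{St}, in particular to short arcs of a circle. Thus, if $X$ is a circle,
\begin{equation}\label{circle}
\m=j^{N-1}dt,\qquad j\text{ continuous and positive},\qquad j''+\kappa j\le0\ \text{ on }X.
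\end{equation}
Integration over the circle shows that $K\le0$ in this case.

Let $s_\kappa$ solve $j''+\kappa j=0$ with $s_\kappa(0)=0$ and $s_\kappa'(0)=1$. By \eqref{range}, $s_\kappa>0$ on $(0,D]$ and $c_\kappa>0$ on $[-D/2,D/2]$. For $H\in\R$ let
\[
J_H(t)=\Big(c_\kappa(t)+\frac{H}{N-1}s_\kappa(t)\Big)_+^{N-1}.
\]
Let $h$ be a $CD(K,N)$ density on $[0,L]$ with $L\le D$. Then $\log h$ is locally semiconcave in $(0,L)$. It has one-sided derivatives everywhere, and they agree outside a countable set. If $H$ lies between the one-sided derivatives of $\log h$ at $x\in(0,L)$, Duhamel's formula gives
\begin{equation}\label{tangent}
h(x+t)\le h(x)J_H(t)\qquad\text{whenever }x+t\in[0,L].
\end{equation}

For $p>1$ we write $\E_p^h(u)=\int_0^L|u'|^ph\,dt$ if $u$ is locally absolutely continuous in $(0,L)$, and $\E^h_p(u)=\infty$ otherwise. Likewise $\E_1^h(u)=\int_{(0,L)}h\,d|Du|$ for $u$ locally of bounded variation, $\E_1^h(u)=\infty$ otherwise, and $\Per_h(E)=\E_1^h(1_E)$. These functionals are lower semicontinuous in $L^1_{loc}(0,L)$. We define $\lambda_{1,p}(h)$ by \eqref{rayleigh}, with $\E_p^h$ and $h\,dt$ in place of $\E_p$ and $\m$.

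\subsection{Localization}
Let $\psi:X\to\R$ be $1$-Lipschitz. Points $x,y$ are \emph{$\psi$-related} if $|\psi(x)-\psi(y)|=\de(x,y)$. Let $R_\psi(x)$ be the closed set of all points that are $\psi$-related to $x$. We call $x$ \emph{$\psi$-regular} if any two points of $R_\psi(x)$ are $\psi$-related. In this case $\psi$ maps $R_\psi(x)$ isometrically onto a compact interval. The definition also gives
\begin{equation}\label{sameray}
x,y\text{ are $\psi$-regular and $\psi$-related}\quad\Longrightarrow\quad R_\psi(x)=R_\psi(y).
\end{equation}
The points that are not regular are the forward and backward branching points of \cite{CM1}.

\begin{theorem}[{\cite[Section 3 and Theorem 5.1]{CM1}}]\label{loc}
\leavevmode
\begin{itemize}
\item[(i)] For every $1$-Lipschitz function $\psi$, $\m$-almost every point is $\psi$-regular.
\item[(ii)] Let $f\in L^1(\m)$ with $\int f\,d\m=0$. There are a $1$-Lipschitz function $\varphi$, a measurable set $\mathcal T$ outside which $f=0$ almost everywhere, and a disintegration $\m|_{\mathcal T}=\int_Q\m_q\,d\q(q)$ with the following property. For $\q$-almost every $q$,
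\[
\int f\,d\m_q=0,\qquad \m_q=(\gamma_q)_\#(h_q\,dt),\qquad \varphi(\gamma_q(t))=\varphi(\gamma_q(0))+t,
\]
where $\gamma_q:[0,L_q]\to X$ is a unit speed geodesic and $h_q$ is a $CD(K,N)$ density on $[0,L_q]$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{fatou}
In the situation of Theorem \ref{loc}(ii), let $1\le p<\infty$ and $\E_p(u)<\infty$. There is a measurable function $e$ on $Q$ with $\int e\,d\q\le\E_p(u)$ and $\E_p^{h_q}(u\circ\gamma_q)\le e(q)$ for almost every $q$.
\end{lemma}
\begin{proof}
Choose Lipschitz functions $u_k$ with $\int(\lip u_k)^pd\m\to\E_p(u)$ and $\sum_k\|u_k-u\|_{L^p}^p<\infty$. Then $u_k\to u$ in $L^p(\m_q)$ for almost every $q$. Put $e(q)=\liminf_k\int(\lip u_k)^pd\m_q$. The first inequality is Fatou's lemma. The second follows from $|(u_k\circ\gamma_q)'|\le(\lip u_k)\circ\gamma_q$ and lower semicontinuity.
\end{proof}

\section{A criterion for one-dimensionality}\label{onedim}
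The following consequence of \eqref{mcp} will be used twice. Its hypothesis \eqref{near} comes once from the triangle inequality and once from the diameter bound.

\begin{lemma}\label{slices}
Let $\psi:X\to[0,\infty)$ be $1$-Lipschitz, and suppose that $\m(\{\psi\le\varepsilon\})\ge a\varepsilon$ for some $a>0$ and a sequence $\varepsilon\downarrow0$. Let $x\in X$ satisfy $\ell:=\psi(x)>0$ and
\begin{equation}\label{near}
\de(x,y)\le\ell+\psi(y)\qquad\text{for all }y\in X.
\end{equation}
Then $\m(R_\psi(x))\ge c_0a\ell/6$.
\end{lemma}
\begin{proof}
Take $\varepsilon$ from the sequence and let $A=\{\psi\le\varepsilon\}$. For $y\in A$ we have $|\de(x,y)-\ell|\le\varepsilon$. If $z\in Z_t(x,A)$ lies between $x$ and $y\in A$, then
\[
|\de(x,z)-t\ell|\le\varepsilon,\qquad \psi(z)+\de(z,x)\le\psi(y)+\de(y,x)\le\ell+2\varepsilon .
\]
By the first inequality, the sets $Z_t(x,A)$ with $t=\frac12+\frac{3i\varepsilon}{\ell}\le1$, $i=0,1,2,\dots$, are pairwise disjoint. There are at least $\ell/(6\varepsilon)$ of them, and each has measure at least $c_0a\varepsilon$ by \eqref{mcp}. The second inequality therefore gives
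\[
\m(\{z:\psi(z)+\de(z,x)\le\ell+2\varepsilon\})\ge c_0a\ell/6 .
\]
As $\varepsilon\downarrow0$, these sets decrease to a subset of $R_\psi(x)$.
\end{proof}

Criteria for one-dimensionality were given by Kitabeppu and Lakzian \cite{KL} and by Schultz \cite{Sc}. Step 2 of the next proof is a special case of Schultz's result, and we include it for completeness.

\begin{proposition}\label{linear}
If $\limsup_{\varepsilon\downarrow0}\m(\overline B_\varepsilon(b))/\varepsilon>0$ for some $b\in X$, then $X$ is isometric to a segment or a circle.
\end{proposition}
\begin{proof}
\textbf{1.} We first find an open subset of $X$ that is an interval. Let $\psi=\de(b,\cdot)$, and choose $\rho>0$ such that $U=\{\psi>\rho\}$ is not empty. Condition \eqref{near} holds at every $x\in U$ by the triangle inequality. By Lemma \ref{slices}, $\m(R_\psi(x))$ is bounded below by a positive constant for $x\in U$.

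Consider the segments $R_\psi(x)$ for $\psi$-regular $x\in U$. By \eqref{sameray}, two different ones have no regular point in common. By Theorem \ref{loc}(i), they meet in a null set. Hence there are only finitely many of them. Their union is closed and contains the regular points of $U$, which are dense in $U$. So it contains $U$, and one of the segments has nonempty interior in $X$. Since $X$ has no isolated points, there are $y\in X$ and $\delta>0$ such that $B_{2\delta}(y)$ is isometric to $(-2\delta,2\delta)$, with $y$ corresponding to $0$.

\textbf{2.} Let $\chi=\de(y,\cdot)$. The intervals $(0,\delta)$ and $(-\delta,0)$ are open in $X$, so they contain $\chi$-regular points $z_+$ and $z_-$. These two points are not $\chi$-related. The sets $R_\pm=R_\chi(z_\pm)$ are geodesics that start at $y$ and are parametrized by $\chi$. They contain $[0,\delta]$ and $[-\delta,0]$ respectively. Every geodesic of length at least $\delta$ issuing from $y$ passes through $z_+$ or $z_-$. Therefore $X=R_+\cup R_-$.

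Suppose $x\in R_+\cap R_-$ and $x\neq y$. Then $\chi(x)>\delta$. Any point $x'$ with $\chi(x')>\chi(x)$ lies on $R_+$ or $R_-$, so it is related to $x$. By the triangle inequality it is then related to both $z_+$ and $z_-$, so it is not regular. Thus the open set $\{\chi>\chi(x)\}$ is null, and hence empty. This means that $x$ is the endpoint of both $R_+$ and $R_-$.

So $X$ consists of two arcs that meet only at $y$, or only at $y$ and at their other endpoints. Being a geodesic space, it is isometric to a segment or a circle.
\end{proof}

\begin{theorem}\label{criterion}
In the situation of Theorem \ref{loc}(ii), suppose that
\[
L_q=D,\qquad h_q(0)>0,\qquad h_q(D)>0
\]
for all $q$ in a set $Q'$ of positive measure. Then $X$ is a segment of length $D$ or a circle of length $2D$. Moreover, there are $o,o'\in X$ such that almost every $\gamma_q$ with $q\in Q'$ runs from $o$ to $o'$.
\end{theorem}
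\begin{proof}
Normalize $\min\varphi=0$. Since $\diam X\le D$, we have $\max\varphi\le D$. Hence $\diam X=D$ and $\varphi(\gamma_q(t))=t$ for almost every $q\in Q'$. For these $q$, $k\,\m_q(\{\varphi\le1/k\})\to h_q(0)>0$ as $k\to\infty$. By Fatou's lemma there is $a>0$ with
\[
\m(\{\varphi\le1/k\})\ge a/k\qquad\text{for all large }k.
\]

Let $B=\{\varphi=D\}$. For $b\in B$, condition \eqref{near} holds with $\psi=\varphi$ and $x=b$, because $\de(b,y)\le D=\varphi(b)$ for every $y$. So Lemma \ref{slices} gives
\[
\m(R_\varphi(b))\ge c_0aD/6\qquad\text{for every }b\in B.
\]
Two different points $b,b'\in B$ are not $\varphi$-related. Hence $R_\varphi(b)\cap R_\varphi(b')$ contains no $\varphi$-regular point and is null. It follows that $B$ is finite.

For almost every $q\in Q'$ the geodesic $\gamma_q$ ends in $B$, and $h_q(D)>0$. A second application of Fatou's lemma yields
\[
\liminf_{k\to\infty}\ k\sum_{b\in B}\m(\overline B_{1/k}(b))>0 .
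\]
As $B$ is finite, Proposition \ref{linear} applies to one of its points. So $X$ is a segment or a circle, and its diameter is $D$. In such a space each point has at most one point at distance $D$. Every minimum point of $\varphi$ is at distance $D$ from every maximum point. Therefore $\varphi$ has a unique minimum point $o$ and a unique maximum point $o'$.
\end{proof}

\section{A comparison result on intervals}\label{interval}
To apply Theorem \ref{criterion} we must know that extremal densities live on an interval of full length and do not vanish at its ends.

\begin{lemma}\label{models}
Extremal $v$-models exist. Every extremal $v$-model $(J,[\alpha,\beta],x)$ satisfies $\beta-\alpha=D$, $J(\alpha)>0$ and $J(\beta)>0$.
\end{lemma}
\begin{proof}
Up to translation, a $v$-model of value $P$ has the form $(PJ_H,[-a,b],0)$. As $|H|\to\infty$, one of the integrals $\int_{-a}^0J_H$ and $\int_0^bJ_H$ tends to $0$, so $P\to\infty$. Hence $(H,a,b)$ is bounded along a minimizing sequence, and a subsequence converges to an extremal model.

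Now let $(J,[\alpha,\beta],x)$ be extremal. Move the endpoints slightly, inside the closure of the interval on which $j$ is positive. Let $\mu_-$ and $\mu_+$ be the signed masses that this adds at the left and right end. After normalization, the point $x'$ that cuts off mass $v$ is determined by
\[
\int_x^{x'}J\,dt=v\mu_+-(1-v)\mu_-,
\]
and the new value is $J(x')/(1+\mu_-+\mu_+)$. Put $\theta=J'(x)/J(x)^2$. The logarithm of the value changes by
\[
A_+\mu_++A_-\mu_-+o(|\mu_+|+|\mu_-|),\qquad A_+=v\theta-1,\quad A_-=-(1-v)\theta-1 .
\]

Suppose $J(\alpha)=0$. Then $j$ is a multiple of $s_\kappa(\cdot-\alpha)$. Thus $J$ is log-concave, and $J(\beta)>0$ by \eqref{range}. If $\theta>0$, log-concavity gives
\[
v=\int_\alpha^xJ\,dt<\int_{-\infty}^0J(x)e^{tJ'(x)/J(x)}dt=\frac1\theta .
\]
So $A_+<0$ whatever the sign of $\theta$. Shifting the interval to the right by $\varepsilon$ keeps its length and gives $\mu_+=J(\beta)\varepsilon+o(\varepsilon)$ and $\mu_-=o(\varepsilon)$. This lowers the value, a contradiction. Hence $J(\alpha)>0$, and symmetrically $J(\beta)>0$.

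Finally, $(1-v)A_++vA_-=-1$, so one of $A_\pm$ is negative. If $\beta-\alpha<D$, we could lower the value by extending the interval at the corresponding end.
\end{proof}

The first part of the next proof is the Heintze--Karcher argument of Gromov and Milman \cite{Mi} in dimension one.

\begin{proposition}\label{iso1}
Let $h$ be a $CD(K,N)$ density on $[0,L]$ with $L\le D$, and let $\int_Eh\,dt=v$. Then $\Per_h(E)\ge\I_{K,N,D}(v)$. If equality holds, then $L=D$ and, possibly after reflecting the interval, $E=[0,x]$ up to a null set and $(h,[0,D],x)$ is an extremal $v$-model.
\end{proposition}
\begin{proof}
By local compactness in $BV$ and lower semicontinuity, $\Per_h$ has a minimizer among sets of measure $v$. It suffices to prove both assertions for minimizers $E$. After a change on a null set, the boundary of $E$ in $(0,L)$ is a nonempty, locally finite set of points $x_i$ at which $1_E$ jumps, and $P:=\Per_h(E)=\sum_ih(x_i)$.

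Let $\sigma_i=\pm1$ be the direction that leaves $E$ at $x_i$. Let $H_i^+$ and $H_i^-$ be the right and left derivatives of $t\mapsto\log h(x_i+\sigma_it)$ at $0$. Semiconcavity gives $H_i^+\le H_i^-$. For $i\ne k$, adding a small mass $\mu$ at $x_i$ and removing it at $x_k$ changes the perimeter by $\mu(H_i^+-H_k^-)+o(\mu)$. So $H_i^+\ge H_k^-$. If there are at least two boundary points, all the numbers $H_i^\pm$ therefore have a common value $H$. If there is only one, we take $H=H_1^+$. In both cases \eqref{tangent} gives
\begin{equation}\label{hk}
h(x_i+\sigma_it)\le h(x_i)J_H(t)\qquad\text{for all }i.
\end{equation}

Let $a$ and $b$ be the suprema of the distance to $\{x_i\}$ over $E$ and over its complement in $(0,L)$. A point of $E$ and a point of the complement are separated by some $x_i$, so $a+b\le L$. Assign to each point of $(0,L)$ a nearest $x_i$. Then \eqref{hk} shows that $J_H>0$ on $(-a,b)$, and that
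\[
v\le P\int_{-a}^0J_H\,dt,\qquad 1-v\le P\int_0^bJ_H\,dt .
\]
Choose $a'\le a$ and $b'\le b$ that turn these into equalities. Then $(PJ_H,[-a',b'],0)$ is a $v$-model of value $P$. Hence $P\ge\I_{K,N,D}(v)$.

If equality holds, this model is extremal and Lemma \ref{models} gives $a'+b'=D$. So $a'=a$, $b'=b$ and $a+b=L=D$. Points that almost realize $a$ and $b$ are then at distance almost $L$ from each other, so they approach opposite ends of $[0,L]$. After a reflection we get $(0,a)\subset E$ and $(a,D)\cap E=\emptyset$. Now $h\le PJ_H(\cdot-a)$ by \eqref{hk}, and both sides have integral $1$ over $[0,D]$. Hence they are equal.
\end{proof}

\section{Proof of the main theorem}\label{proofmain}
\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\Per(E)<\infty$. Apply Theorem \ref{loc}(ii) to $f=1_E-v$. Since $f$ never vanishes, $\q(Q)=\m(\mathcal T)=1$. Also $\m_q(E)=v$ for almost every $q$. By Lemma \ref{fatou} and Proposition \ref{iso1},
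\[
\int e\,d\q\le\Per(E),\qquad e(q)\ge\Per_{h_q}(\gamma_q^{-1}(E))\ge\I_{K,N,D}(v)\quad\text{for a.e. }q.
\]
This proves the inequality.

Suppose that equality holds. Then equality holds in Proposition \ref{iso1} for almost every $q$. By Lemma \ref{models}, $L_q=D$ and $h_q$ is positive at both ends. Theorem \ref{criterion} and \eqref{circle} give (1), together with points $o,o'$ such that almost every $\gamma_q$ is one of the at most two geodesics $\gamma$ from $o$ to $o'$.

Integrate $\m_q$ over those $q$ for which $\gamma_q=\gamma$. This shows that $E$ has relative measure $v$ in each $\gamma$. We can write $\m=\sum_\gamma w_\gamma\,\gamma_\#(h_\gamma dt)$ with $w_\gamma>0$ and $\sum w_\gamma=1$. Each $h_\gamma$ is a $CD(K,N)$ density by Section \ref{prelim}. As in Lemma \ref{fatou},
\[
\I_{K,N,D}(v)=\Per(E)\ge\sum_\gamma w_\gamma\Per_{h_\gamma}(\gamma^{-1}(E)).
\]
By Proposition \ref{iso1}, each $\gamma^{-1}(E)$ is an initial or a terminal interval, with one interior endpoint $x_\gamma$. Up to reflection, $h_\gamma$ is the density of an extremal model whose value is $h_\gamma(x_\gamma)$.

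It remains to check that on a circle the two intervals are both initial or both terminal. Otherwise $1_E$ also jumps at $o$, where the density of $\m$ is positive. Lower semicontinuity on small disjoint arcs around the jump points then gives $\Per(E)>\sum w_\gamma h_\gamma(x_\gamma)=\I_{K,N,D}(v)$, a contradiction. After exchanging $o$ and $o'$ if necessary, we obtain (2) and (3).

Conversely, assume (1)--(3). Approximating $1_E$ by functions that are linear near the points $\gamma(x_\gamma)$ gives $\Per(E)\le\I_{K,N,D}(v)$.
\end{proof}

\section{Eigenvalue rigidity}\label{eigen}
In this section $1<p<\infty$, $\lambda_*=\lambda_p(K,N,D)$ and $T_0=(N-1)c_\kappa'/c_\kappa$. We need the two-point inequality that underlies the work of Andrews and Clutterbuck \cite{AC}, together with its equality case.

\begin{lemma}\label{twopoint}
Let $h$ be a $CD(K,N)$ density on $[0,L]$ with $L\le D$, and let $T=h'/h$. If $h$ is differentiable at $x$ and $y$, where $0<x<y<L$, then
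\[
T(y)-T(x)\le2T_0\Big(\frac{y-x}2\Big).
\]
If equality holds, then $h$ is a multiple of $c_\kappa^{N-1}(\cdot-\frac{x+y}2)$ on $[x,y]$.
\end{lemma}
\begin{proof}
Let $c=c_\kappa(\cdot-\frac{x+y}2)$, $\tau=T/(N-1)$ and $\tau_0=c'/c$. We have $\tau'+\tau^2+\kappa\le0$ in the sense of measures, with equality for $\tau_0$. Therefore
\[
\big(c^2(\tau-\tau_0)\big)'\le-c^2(\tau-\tau_0)^2 .
\]
Integrate over $[x,y]$, and use $c(x)=c(y)$ and $\tau_0(x)=-\tau_0(y)$.
\end{proof}

In the next proof we average the inverses of the two branches of a Riccati variable. Naber and Valtorta \cite{NV} use a similar device to compare their one-dimensional models.

\begin{proposition}\label{gap1}
Let $h$ be a $CD(K,N)$ density on $[0,L]$ with $L\le D$. Then $\lambda_{1,p}(h)$ is attained, and every minimizer is strictly monotone. Moreover $\lambda_{1,p}(h)\ge\lambda_*$. If equality holds, then $L=D$ and $h$ is a multiple of $c_\kappa^{N-1}(\cdot-D/2)$.
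\end{proposition}
\begin{proof}
\textbf{1.} \emph{Minimizers.} Either $h(0)>0$, or $h$ is increasing near $0$. So $h(t)\le Ch(t')$ for $0\le t\le t'\le L/2$, and similarly at the other end. By H\"older's inequality,
\[
h(t)\,|u(t)-u(L/2)|^p\le C\,\E_p^h(u)\qquad\text{for }t\in(0,L).
\]
Thus a sequence with bounded energy and $u_k(L/2)=0$ has a subsequence that converges locally uniformly and in $L^p(h\,dt)$. Hence $\lambda:=\lambda_{1,p}(h)$ is positive and attained. A normalized minimizer $u$ satisfies the Euler--Lagrange equation
\[
h|u'|^{p-2}u'=\Phi,\qquad \Phi(t)=-\lambda\int_0^t|u|^{p-2}u\,h\,dt',\qquad\Phi(0)=\Phi(L)=0 .
\]
In particular $u\in C^1(0,L)$. If $u$ is nondecreasing, then $\Phi>0$, and so $u'>0$, on $(0,L)$.

For a general minimizer let $\tilde u$ be a primitive of $|u'|$. Its optimal constant has the form $\tilde u(t_0)$, and $|\tilde u-\tilde u(t_0)|\ge|u-u(t_0)|$. So $\tilde u$ is a minimizer too. Hence $|u'|>0$, and $u$ is strictly monotone. We take $u$ increasing and denote its zero by $x_0$.

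\textbf{2.} \emph{A differential inequality.} Put $w=\Phi/(h|u|^{p-1})$ and $F_\lambda(s)=\lambda+(p-1)s^{p/(p-1)}$. Outside a countable set,
\[
w'=F_\lambda(w)-Tw\ \text{ on }(0,x_0),\qquad w'=-F_\lambda(w)-Tw\ \text{ on }(x_0,L).
\]
The function $w$ tends to $\infty$ at $x_0$. Its infimum over each of the two intervals is $0$. Indeed, $|\Phi'|=\lambda\Phi/w$, so a positive lower bound for $w$ would contradict $\Phi(0)=\Phi(L)=0$ by Gronwall's lemma. For $s>0$ we may therefore define
\[
x(s)=\max\{t<x_0:w(t)=s\},\quad y(s)=\min\{t>x_0:w(t)=s\},\quad r=\frac{y-x}2 .
\]
Here $x$ is strictly increasing, $y$ is strictly decreasing, and $r(s)\to0$ as $s\to\infty$. For almost every $s$ the chain rule applies to $w(x(s))=w(y(s))=s$. It gives
\[
x'=\frac1{F_\lambda(s)-sT(x)},\qquad -y'=\frac1{F_\lambda(s)+sT(y)},
\]
and both denominators are positive. By convexity of $t\mapsto1/t$ and Lemma \ref{twopoint},
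\begin{equation}\label{chain}
-r'\ \ge\ \frac1{F_\lambda(s)+\frac s2\big(T(y)-T(x)\big)}\ \ge\ \frac1{F_\lambda(s)+sT_0(r)}\ >0 .
\end{equation}

\textbf{3.} \emph{The model.} Let $f$ be a nondecreasing minimizer in \eqref{lambdastar}, and put $w_*=(f'/f)^{p-1}$. By the Euler--Lagrange equation, $w_*$ is positive on $(0,D/2)$ and
\[
w_*'=-F_{\lambda_*}(w_*)-T_0w_*,\qquad w_*(0+)=\infty,\qquad w_*(D/2)=0 .
\]
We claim that $w_*'<0$ on $(0,D/2]$. If $K\le0$, this holds because $T_0\ge0$. Let $K>0$. Since $w_*'(D/2)=-\lambda_*<0$, at a last zero of $w_*'$ we would have $w_*''\le0$. But at such a point $w_*''=-T_0'w_*>0$. This proves the claim. So $w_*$ has a $C^1$ inverse $r_*:[0,\infty)\to(0,D/2]$, and
\[
-r_*'=G(s,r_*),\qquad\text{where }\ G(s,r)=\frac1{F_{\lambda_*}(s)+sT_0(r)} .
\]
The function $sG(s,r_*(s))$ is continuous on $[0,\infty)$ and tends to $0$ at infinity. In particular it is bounded.

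\textbf{4.} \emph{Comparison.} Assume $\lambda\le\lambda_*$. Then \eqref{chain} gives $-r'\ge G(s,r)>0$ almost everywhere. Hence $G(s,r(s))$ is integrable on $(0,\infty)$. Since $T_0$ is Lipschitz on $[0,D/2]$,
\[
G(s,r)-G(s,r_*)=-sG(s,r_*)\,G(s,r)\big(T_0(r)-T_0(r_*)\big)=g(s)\,(r-r_*)
\]
with $g\in L^1(0,\infty)$. The singular part of the derivative of $r$ is nonpositive. It follows that
\[
s\longmapsto\big(r(s)-r_*(s)\big)\exp\int_0^sg
\]
is nonincreasing. Its limit at infinity is $0$, and its limit at $0$ is $r(0+)-D/2\le(L-D)/2\le0$. So it vanishes identically.

Consequently $L=D$ and $r=r_*$. Comparing $-r'=G(s,r)$ with \eqref{chain}, we find that $\lambda=\lambda_*$ and that equality holds in Lemma \ref{twopoint} at $(x(s),y(s))$ for almost every $s$. As $s\downarrow0$, the intervals $[x(s),y(s)]$ exhaust $(0,D)$ and their midpoints tend to $D/2$. This gives the asserted form of $h$.
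\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
Let $u$ be a normalized minimizer in \eqref{rayleigh}, and apply Theorem \ref{loc}(ii) to $|u|^{p-2}u$. For almost every $q$, the optimal constant for $u$ with respect to $\m_q$ is $0$. By Lemma \ref{fatou} and Proposition \ref{gap1},
\begin{equation}\label{needle}
e(q)\ge\E_p^{h_q}(u\circ\gamma_q)\ge\lambda_{1,p}(h_q)\int|u|^pd\m_q\ge\lambda_*\int|u|^pd\m_q .
\end{equation}
Since $u=0$ outside $\mathcal T$, integration gives $\lambda_{1,p}(X)\ge\lambda_*$.

Suppose that equality holds. Then equality holds throughout \eqref{needle} for almost every $q$. The set $Q'=\{q:\int|u|^pd\m_q>0\}$ has positive measure. For almost every $q\in Q'$, Proposition \ref{gap1} shows that $L_q=D$, that $h_q$ is the density of $M_{K,N,D}$, and that $u\circ\gamma_q$ is strictly monotone. This density is positive at both ends by \eqref{range}. By Theorem \ref{criterion}, $X$ is a segment of length $D$ or a circle of length $2D$.

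If $X$ is a segment, its density $h$ satisfies $\lambda_{1,p}(h)\le\lambda_{1,p}(X)=\lambda_*$. Proposition \ref{gap1} gives (1).

Let $X$ be a circle. By \eqref{circle}, $K\le0$ and the density of $\m$ is continuous and positive. So $u$ has a continuous representative. Let $\m_1,\m_2$ be the model measures on the two half circles from $o$ to $o'$. Then
\[
\m|_{\{u\ne0\}}=\int_{Q'}\m_q\,d\q=a_1\m_1+a_2\m_2,
\]
and $u$ is strictly monotone on the $i$-th half whenever $a_i>0$. Say $a_1>0$. Then $u(o)\ne u(o')$, so $u$ does not vanish identically on the second half, and $a_2>0$. Hence $u$ has finitely many zeros and $\m=a_1\m_1+a_2\m_2$. Continuity of the density at $o$ gives $a_1=a_2$. This is (2).

Conversely, the odd extension of a minimizer in \eqref{lambdastar} is Lipschitz and has Rayleigh quotient $\lambda_*$ on $M_{K,N,D}$. The same holds for its pullback to the double.
\end{proof}

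\begin{proof}[Proof of Corollary \ref{flat}]
Theorem \ref{spectral} gives the equivalence of (2) and (3). For (1), we show that the only extremal $\frac12$-models have constant density $1/D$. Theorem \ref{main} and the continuity in \eqref{circle} then finish the proof.

Let $(PJ_H,[-a,b],0)$ be a $\frac12$-model. After a reflection, $H\ge0$. If $H=0$, the density is constant and $P=1/(a+b)\ge1/D$. If $H>0$, put $\rho=H/(2P)$. From $J_H(t)\le e^{Ht}$ we get $\rho\le1-e^{-Ha}$ and $\rho\le e^{Hb}-1$. Therefore
\[
D\ge a+b\ge\frac1H\log\frac{1+\rho}{1-\rho}>\frac{2\rho}H=\frac1P .\qedhere
\]
\end{proof}

\section{Almost rigidity}\label{almost}
We quote two facts. First, the $RCD(K,N)$ probability spaces of diameter at most $D$ form a compact class for measured Gromov--Hausdorff convergence \cite{St,GMS}. Second, suppose that $X_k\to X$ in this class and that the sets $E_k\subset X_k$ have bounded perimeters. Then, after passing to a subsequence, there is $E\subset X$ with $\m_k(E_k)\to\m(E)$ and $\Per(E)\le\liminf\Per(E_k)$; see \cite{AH} and \cite[Section 3]{ABS}.

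\begin{proof}[Proof of Theorem \ref{stable}]
If the statement fails, there are spaces $X_k$ that stay at distance at least $\varepsilon$ from all extremal spaces, and sets $E_k\subset X_k$ of measure $v$ with $\Per(E_k)\to\I_{K,N,D}(v)$.

The diameters of the $X_k$ are bounded away from zero. Indeed, on one of the intervals $[-D,0]$ and $[0,D]$ the function $J_H$ is bounded by a constant $C(K,N,D)$. So a $v$-model on an interval of length at most $L$ has value at least $\min\{v,1-v\}/(CL)$. Now apply the inequality of Theorem \ref{main} with $\diam X_k$ in place of $D$.

A subsequence therefore converges to an $RCD(K,N)$ space $X$ with $0<\diam X\le D$. It contains a set of measure $v$ and perimeter at most $\I_{K,N,D}(v)$. By Theorem \ref{main}, $X$ is one of the extremal spaces. This is a contradiction.
\end{proof}

\section{Final remarks}\label{final}
We close by discussing the hypotheses. The following example shows that Theorems \ref{main} and \ref{spectral} fail without essential non-branching, and that Theorem \ref{stable} fails outside the Riemannian class.

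\begin{example}
Let $n\ge2$, and let $X_s$ be the cube $[0,1]^n$ with the $\ell^s$ distance and Lebesgue measure. It satisfies $CD(0,n)$ for $1<s\le\infty$ \cite{Vi}. The set $\{x_1<1/2\}$ has perimeter at most $1$, and functions of $x_1$ show that $\lambda_{1,p}(X_s)\le(p-1)\pi_p^p$. The space $X_\infty$ has diameter $1$, so it attains equality in both inequalities. For $s<\infty$ the space $X_s$ is non-branching and has diameter $n^{1/s}$. After rescaling to diameter $1$, it is almost extremal for large $s$, while staying far from every segment and circle.
\end{example}

Condition \eqref{range} is what keeps the extremal densities from vanishing at the endpoints. If $\kappa D^2=\pi^2$, they do vanish there, and round spheres are extremal. For $RCD$ spaces, equality then forces a spherical suspension. This is proved in \cite{CM1} for the isoperimetric inequality, in \cite{Ke} for $p=2$, and in \cite{CM2} for general $p$. Together with these results, Theorems \ref{main} and \ref{spectral} show that an extremal $RCD(K,N)$ space with a finite diameter bound is a segment, a circle or a spherical suspension. Our argument needs $N<\infty$ in \eqref{mcp} and in Theorem \ref{loc}, and it does not cover $N=\infty$.

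\end{document}
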